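\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\q}{\mathrm{c}}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Inv}{\mathrm{Pr}}
\newcommand{\gO}{\mathsf{O}}
\newcommand{\gSp}{\mathsf{Sp}}
\newcommand{\gA}{\mathsf{Aff}}
\newcommand{\gS}{\mathsf{Sym}}
\newcommand{\gI}{\mathsf{Iso}}
\DeclareMathOperator{\tp}{tp}
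\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Cube-exchangeable measures with one additional symmetry]{On cube-exchangeable probability measures with one additional symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random field indexed by the infinite discrete cube $\F^\omega$ is cube-exchangeable if its law is invariant under the isometries of the cube. Austin showed that these laws admit no representation theorem of the classical kind. Candela, Gonz\'alez-S\'anchez and Szegedy represented the laws invariant under the entire affine group, using a Haar-random cube on a countable power of the 2-adic integers. We show that a single additional symmetry is enough. If a cube-exchangeable law is preserved by one permutation of $\F^\omega$, not assumed affine, that sends some two points at distance 2 further apart, then it is represented by the same random cube, with the leading terms of two coordinates prescribed modulo 2. The condition is also necessary. More precisely, exactly thirteen groups occur as symmetry groups of cube-exchangeable laws. For nine of them we describe all extreme invariant measures. For the other four the invariant measures do not form a Bauer simplex.
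\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a standard Borel space $B$, and write $\cP(B)$ for the set of its Borel probability measures. A group $\Gamma$ of permutations of a countable set $T$ acts on $B^T$, and $\Inv^\Gamma(B^T)$ denotes the convex set of invariant probability measures. A representation theorem for $\Gamma$ expresses each of these measures as a mixture of explicit ones. The prototype is de Finetti's theorem, in which $\Gamma$ is the symmetric group.

Our index set is the infinite discrete cube $V=\F^\omega$, the space of finitely supported binary sequences. We write $|x|$ for the Hamming weight, so that $|x+y|$ is the distance between $x$ and $y$. Let $W$ be generated by the translations of $V$ and by the group $S_\infty$ of finitely supported permutations of the coordinates. Measures invariant under $W$ are called \emph{cube-exchangeable}, and Aldous asked for their description in \cite[\S 16]{Ald}. Austin \cite{Aus} found an obstruction. For compact $B$, representation theorems of the classical form make the set of extreme invariant measures closed, that is, they yield a \emph{Bauer simplex}. The extreme points of $\Inv^W(B^V)$ are instead dense. Austin then proposed replacing $W$ by the affine group of $V$. This problem was solved by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}, building on the work of Candela and Szegedy \cite{CS} on invariance under the semigroup of injective cube morphisms.

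The affine group is very much larger than $W$, and it is natural to ask how much of it a representation theorem needs. We answer this question for all permutation groups of $V$ containing $W$. Call a permutation $\gamma$ of $V$ \emph{stretching} if
\[
|x+y|=2\quad\text{and}\quad |\gamma(x)+\gamma(y)|\geq 3\qquad\text{for some }x,y\in V.
\]
Our main result (Theorem \ref{thm:main}) extends the theorem of \cite{CGS} to every group that contains $W$ and one stretching permutation. For every other group containing $W$, Austin's obstruction applies (Theorem \ref{thm:Bauer}).

Some examples will show what the extension must accommodate. Define the $\F$-valued functions
\[
\lambda(x)=|x| \bmod 2,\qquad Q(x)=\binom{|x|}{2}\bmod 2,\qquad \langle x,y\rangle=\sum_i x_iy_i .
\]
The polarization of $Q$ is the non-degenerate alternating form $\beta(x,y)=\langle x,y\rangle+\lambda(x)\lambda(y)$. We call $E=\ker\lambda$ and $E'=V\setminus E$ the two \emph{classes}.

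\begin{example}\label{ex:poly}
Each of the following random functions $V\to\F$ is cube-exchangeable: $\lambda$ plus a uniformly random constant; a uniformly random affine function; and $Q$ plus a uniformly random affine function. Only the second is invariant under the affine group. We obtain two more examples by using independent copies of the second, or of the third, on $E$ and on $E'$.
\end{example}

\begin{example}\label{ex:Gauss}
Let $d$ be the path metric of the graph on $V$ joining points at distance 2, or of the graph joining points at distance 1 or 2. Define the linear isomorphism
\begin{equation}\label{eq:iota}
\iota:V\to E,\qquad \iota(x)=(\lambda(x),x_1,x_2,\dots).
\end{equation}
Then $d(x,y)=|\iota x+\iota y|/2$ whenever $d(x,y)$ is finite. For $0<t<1$ the kernel $t^{|x+y|/2}$ is a product of positive definite kernels, one for each coordinate. Hence there is a centred Gaussian field with covariance $t^{d(x,y)}$, where $t^\infty=0$. Its symmetries are exactly the automorphisms of the graph, and none of them is stretching.
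\end{example}

We now list the groups that will appear. A \emph{type} on a vector space over $\F$ is a pair $(\ell,\alpha)$ consisting of a linear functional and an alternating form. If $g$ is an affine map into $V$, then $\tp(g)$ is the pullback of $(\lambda,\beta)$ by the linear part of $g$.

\begin{defn}\label{def:groups}
Consider the following five equivalence relations on types.
\[
\begin{array}{c|l}
K & (\ell,\alpha)\sim_K(\ell',\alpha')\text{ means}\\ \hline
\gO & \ell=\ell'\text{ and }\alpha=\alpha'\\
\gSp & \alpha=\alpha'\\
\gSp_E & \ell=\ell',\text{ and }\alpha=\alpha'\text{ on }\ker\ell\times\ker\ell\\
\gA_E & \ell=\ell'\\
\gA & \text{no condition}
\end{array}
\]
We also write $K$ for the group of affine bijections $g$ of $V$ with $\tp(g)\sim_K(\lambda,\beta)$. Let $\gS$ be the group of all permutations of $V$, and $\gS^{(2)}$ the group of those that preserve or exchange the two classes. Let $\gA^{(2)}\leq\gS^{(2)}$ consist of the maps that are affine on each class, and $\gSp^{(2)}\leq \gA^{(2)}$ of those whose two linear parts preserve $\beta|_E$. We call these nine groups \emph{tame}.

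Four further groups are the isometry group $\gI$, the automorphism group $\gI^{(2)}$ of the distance-2 graph, the automorphism group $\gI^+$ of the graph of distances 1 and 2, and $\gI_E=\gI^{(2)}\cap\gA$.
\end{defn}

\noindent The group $\gO$ consists of the affine maps whose linear part preserves $\langle\cdot,\cdot\rangle$. It lies in every tame group, and it contains the stretching map $x\mapsto x+\langle x,u\rangle u$ with $|u|=6$. The four further groups contain no stretching map.

Next we recall the random cube of \cite{CGS}. Let $\Z$ be the ring of 2-adic integers, and put
\[
\cH=\prod_{d\geq 1}\Z^{\N},\qquad \cH_{(i)}=\prod_{d\geq 1}2^{\max(i-d,0)}\,\Z^{\N}.
\]
The coordinates in the $d$-th factor are said to have \emph{degree} $d$. For finite $S\subset \N$ let $v^S=\prod_{i\in S}v_i\in\{0,1\}$. The compact group $\cu^\omega(\cH)$ of \emph{cubes} consists of the maps
\begin{equation}\label{eq:cube}
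\q:V\to\cH,\qquad \q(v)=\sum_S a_S\,v^S,\qquad a_S\in\cH_{(|S|)}.
\end{equation}
For $d=1,2$ let $\xi_d:\cH\to\F$ be the first coordinate of degree $d$, reduced modulo 2. Then $\xi_d\circ\q$ is a polynomial of degree at most $d$. Let $\tp(\q)$ be the type formed by the linear part of $\xi_1\circ \q$ and the polarization of $\xi_2\circ\q$.

\begin{defn}\label{def:zeta}
Let $K$ be one of the five groups in the table. The cubes with $\tp(\q)\sim_K(\lambda,\beta)$ form a coset of a closed subgroup of $\cu^\omega(\cH)$; let $\Theta_K$ be the Haar probability measure on this coset. For a Borel map $m:\cH\to\cP(B)$ put
\[
\zeta_{K,m}=\int \bigotimes_{v\in V}m(\q(v))\ud\Theta_K(\q),\qquad \zeta_{\gS,m}=m(0)^{\otimes V}.
\]
For $K\in\{\gSp,\gA,\gS\}$ and a pair $m=(m_0,m_1)$ of such maps, put
\[
\zeta_{K^{(2)},m}=\tfrac12\big(\zeta_{K,m_0}|_E\otimes\zeta_{K,m_1}|_{E'}+\zeta_{K,m_1}|_E\otimes\zeta_{K,m_0}|_{E'}\big),
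\]
where the bars denote marginals.
\end{defn}

\noindent Since $\Theta_{\gA}$ is the Haar measure of $\cu^\omega(\cH)$, the theorem that we extend reads as follows.

\begin{theorem}[{\cite[Theorem 1.5 and Proposition 6.2]{CGS}}]\label{thm:CGS}
For every standard Borel space $B$, each measure in $\Inv^{\gA}(B^V)$ is a mixture of measures $\zeta_{\gA,m}$, and the latter are exactly the extreme points of $\Inv^{\gA}(B^V)$.
\end{theorem}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any group of permutations of $V$ that contains $W$ and a stretching permutation. Then there is a smallest tame group $G$ containing $\Gamma$, and $\Inv^\Gamma(B^V)=\Inv^G(B^V)$ for every standard Borel space $B$. The extreme points of this set are exactly the measures $\zeta_{G,m}$, and every $\Gamma$-invariant probability measure is a mixture of them.
\end{theorem}

\noindent As every tame group contains $\gO$, one random cube serves for all these groups at once.

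\begin{corollary}\label{cor:one}
A cube-exchangeable measure has a stretching symmetry if and only if it is a mixture of measures $\zeta_{\gO,m}$.
\end{corollary}

\noindent For instance, let any permutation of $\{0,1\}^n$ other than an isometry act on the first $n$ coordinates of $V$. It sends some adjacent points $x,y$ to non-adjacent ones, and flipping coordinate $n+1$ of $y$ shows that it is stretching. So Theorem \ref{thm:main} applies to every group of such finitary maps that strictly contains $W$. Note also that the conclusion of Theorem \ref{thm:CGS} on mixtures holds unchanged for any group $\Gamma\supset W$ contained in none of $\gS^{(2)}$, $\gSp$, $\gI^+$, because then $G$ is $\gA$ or $\gS$.

Behind Theorem \ref{thm:main} is a classification of symmetry groups. For $\mu\in\cP(B^V)$ let $G_\mu$ be the group of all permutations of $V$ that preserve $\mu$.

\begin{theorem}\label{thm:class}
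As $B$ and the cube-exchangeable measure $\mu\in\cP(B^V)$ vary, the groups $G_\mu$ are exactly the thirteen groups of Definition \ref{def:groups}.
\end{theorem}

\noindent The hypothesis of Theorem \ref{thm:main} is sharp in the following sense.

\begin{theorem}\label{thm:Bauer}
Let $B$ be a compact metric space with at least two points, and let $\Gamma\supset W$ be a group of permutations of $V$. Then $\Inv^\Gamma(B^V)$, with the vague topology, is a Bauer simplex if and only if $\Gamma$ contains a stretching permutation.
\end{theorem}

Let us indicate what we owe to earlier work. Theorem \ref{thm:CGS} is an input to our proof. We reach it by making the type $(\lambda,\beta)$ random, in the way that relative exchangeability is reduced to the Aldous--Hoover theorem in \cite{CT} (see also \cite{Ack}). Aaronson, Grier and Schaeffer \cite{AGS} classified the classes generated by reversible gates, which correspond to the finitary maps above. Several of our groups, and the special role of weight 6, appear there. Closed groups containing the linear or the symplectic group of $\F^\omega$ were studied in \cite{BKS}, and our manipulations of transvections are of a classical kind \cite{McL}. We do not classify the closed groups containing $W$. Instead we use the measure to force algebraic structure on its symmetries. Results for other structures in which invariance under one group implies invariance under a larger one can be found in \cite{JT,BJM}. Finally, the link between Bauer simplices and property (T) goes back to \cite{GW} and is developed for permutation groups in \cite{Iba}. Given Theorem \ref{thm:class}, the positive half of Theorem \ref{thm:Bauer} could also be derived in that way from \cite{ET}.

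Section \ref{sec:prelim} collects the linear algebra that we need. In Section \ref{sec:piecewise} we show that certain smallest dependent sets of vertices are affine subspaces, and deduce that symmetries are affine on each class unless de Finetti's theorem applies. Section \ref{sec:affine} determines the affine symmetries, and Section \ref{sec:class} completes the proof of Theorem \ref{thm:class}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:Bauer} in Section \ref{sec:geom}. We give no description of the invariant measures of the four groups that are not tame, so Aldous's original problem is not resolved here.

\section{Algebraic and measure-theoretic preliminaries}\label{sec:prelim}

\subsection{Conventions}
Let $e_1,e_2,\dots$ be the standard basis of $V$, and let $V_n$ be the span of $e_1,\dots,e_n$. We identify a vector with its support, and a functional $\phi$ with the sequence $(\phi(e_i))_i$. We write $x^*=\langle x,\cdot\rangle$. A coordinate is \emph{fresh} if it lies outside all the vectors under discussion. A \emph{root} is a vector of weight 2. A \emph{standard $k$-cube} is a translate of the span of $k$ disjoint roots, and $W$ permutes the standard $k$-cubes transitively. For a map $\gamma$ with values in a vector space over $\F$ we put $\partial_a\gamma(x)=\gamma(x+a)+\gamma(x)$. The sum of a non-zero vector and its image under a suitable transposition is a root, so
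\begin{equation}\label{eq:sub}
\text{every non-zero $S_\infty$-invariant subspace of $V$ contains $E$.}
\end{equation}
The map $\iota$ in \eqref{eq:iota} satisfies $\beta(\iota x,\iota y)=\beta(x,y)$.

We let $X=(X_v)_{v\in V}$ be a random field with law $\mu$. The group $G_\mu$ is closed in $\gS$ under pointwise convergence. Any permutation group of $V$ has a countable dense subgroup, with the same invariant measures. So the usual facts apply: the extreme invariant measures are the ergodic ones, they form a Borel set, they are not non-trivial mixtures of invariant measures, and every invariant measure is a mixture of them. The affine bijections of the spaces $V_n$, acting on the first $n$ coordinates, are dense in $\gA$.

\subsection{Transvections}
For $\phi(v)=0$ let $T(v,\phi)$ be the map $x\mapsto x+\phi(x)v$. It is a \emph{transvection} if $v$ and $\phi$ are non-zero, and then it is an involution. For $h\in\GL(V)$ we have
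\begin{gather*}
hT(v,\phi)h^{-1}=T(hv,\phi\circ h^{-1}),\\
T(v,\phi)T(v,\phi')=T(v,\phi+\phi'),\qquad T(v,\phi)T(v',\phi)=T(v+v',\phi).
\end{gather*}
For $a\in E$ put $t_a=T(a,a^*)\in\gO$. If $r$ is a root then $t_r$ is the transposition of its two coordinates.

\begin{lemma}\label{lem:trans}
Let $H\leq\GL(V)$ contain $S_\infty$ and a transvection $T(v,\phi)$.
\begin{enumerate}
\item If some root $r$ has $\langle r,v\rangle=0$ and $\phi(r)=1$, then $T(a,b^*)\in H$ for all $a,b\in E$ with $\langle a,b\rangle=0$.
\item If $|v|\geq3$ and $\phi\neq\lambda$, then $t_a\in H$ whenever $|a|\equiv2\pmod 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conjugation by $t_r$ turns $T(v,\phi)$ into $T(v,\phi+r^*)$, so $T(v,r^*)\in H$. We have $v\neq r$ because $\phi(v)=0$, and hence $v\not\subset r$. Choose a root $r'$ disjoint from $r$ with $\langle r',v\rangle=1$. Conjugation by $t_{r'}$ turns $T(v,r^*)$ into $T(v+r',r^*)$, so $T(r',r^*)\in H$. Permuting coordinates and taking products, we obtain $T(a,b^*)\in H$ for all disjoint $a,b\in E$. For general orthogonal $a,b\in E$, take roots $s,s'$ on fresh coordinates with $\langle s,s'\rangle=1$. Then $(T(a,s^*)T(s',b^*))^2=T(a,b^*)$.

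(ii) By (i) we may assume that the sequence $\phi$ is constant on $v$ and on its complement. The two constants differ, since $\phi\notin\{0,\lambda\}$. Exchange three coordinates of $v$ with three fresh ones, and let $u$ consist of these six coordinates. This conjugates $T(v,\phi)$ to $T(v+u,\phi+u^*)$. Since $\phi(v+u)=(\phi+u^*)(v)=1$, a further conjugation by $T(v,\phi)$ gives $t_u$. So $H$ contains $t_u$ for every $u$ of weight 6. If $a\in E$ and $|a\cap u|=1$, then $t_ut_at_u=t_{a+u}$ and $|a+u|=|a|+4$. The claim follows by induction.
\end{proof}

The next lemma is a version of Witt's theorem.

\begin{lemma}\label{lem:Witt}
Let $(x_i)_{i\leq n}$ and $(y_i)_{i\leq n}$ each be linearly independent in $V$, with $\langle x_i,x_j\rangle=\langle y_i,y_j\rangle$ and $|x_i|\equiv|y_i|\pmod 4$ for all $i,j$. Then some product of maps $t_a$ with $|a|\equiv 2\pmod 4$ sends every $x_i$ to $y_i$.
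\end{lemma}

\begin{proof}
These maps preserve inner products. They preserve weights modulo 4 because $|x+a|=|x|+|a|-2|x\cap a|$. By induction we may assume that $x_i=y_i$ for $i<n$. Let $U$ be the span of these vectors, and put $x=x_n$, $y=y_n$ and $a=x+y$, so that $a\perp U$. If $\langle x,a\rangle=1$, then the weight formula gives $|a|\equiv2\pmod 4$, and $t_a$ fixes $U$ pointwise and sends $x$ to $y$.

Suppose that $\langle x,a\rangle=0$. As $x,y\notin U$, there is $b\perp U$ with $\langle b,x\rangle=\langle b,y\rangle=1$. By adding fresh coordinates we arrange that $|b|\equiv2\pmod 4$. Then $x'=t_bx=x+b$ satisfies $\langle x',x'+y\rangle=1$, and we are in the first case.
\end{proof}

\subsection{Frames}
A \emph{frame} is an injective affine map $V_n\to V$.

\begin{lemma}\label{lem:frames}
Let $\phi_1,\dots,\phi_s$ be linearly independent functionals on $V$. Given any functionals $\ell_1,\dots,\ell_s$ and any alternating form $\alpha$ on $V_n$, there is a linear frame that pulls each $\phi_j$ back to $\ell_j$, and $\beta$ back to $\alpha$. In particular every type on $V_n$ is the type of a frame.
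\end{lemma}

\begin{proof}
Choose the images $h_i$ of the $e_i$ in turn, keeping the functionals $\phi_1,\dots,\phi_s$ and $\beta(h_1,\cdot),\dots,\beta(h_i,\cdot)$ linearly independent. The values prescribed for $h_i$ form a finite system of independent linear equations, which has infinitely many solutions. Since $\beta$ is non-degenerate, only finitely many of them destroy the independence.
\end{proof}

\section{Symmetries are piecewise affine}\label{sec:piecewise}

\noindent In this section $\mu$ is a cube-exchangeable measure with a stretching symmetry, and $f$ ranges over the bounded real Borel functions on $B$. Our goal is the following.

\begin{proposition}\label{prop:piecewise}
Either $G_\mu$ is one of $\gS$ and $\gS^{(2)}$, or it is contained in one of $\gA$ and $\gA^{(2)}$.
\end{proposition}

The stretching symmetry enters through the two-point correlations.

\begin{lemma}\label{lem:Lambda}
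There is a $\sigma$-algebra $\Lambda$, mapped to itself by $G_\mu$ up to null sets, with the following properties, where $\tilde f_v=f(X_v)-\Ex(f(X_v)\,|\,\Lambda)$.
\begin{enumerate}
\item Every event in $\Lambda$ is invariant under $S_\infty$ up to null sets.
\item The conditional law of $X_v$ given $\Lambda$ depends only on $\lambda(v)$. If $G_\mu\not\subset\gS^{(2)}$, it does not depend on $v$ at all.
\item $\Ex\,\tilde f_v\tilde f_{v+r}=0$ for all $f$, all $v$ and every root $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Ex f(X_x)f(X_y)=\rho(|x+y|)$. The function $\rho(|\cdot|)$ is positive definite on $V$, so it is the Fourier transform of a finite measure on $\{\pm1\}^{\N}$, and this measure is exchangeable. By de Finetti's theorem, $\rho(n)=\int_{-1}^1t^n\ud\sigma(t)$ for a finite positive measure $\sigma$. The stretching symmetry gives $\rho(2)=\rho(d)$ for some $d\geq3$. Since $t^2-t^d\geq0$ on $[-1,1]$, the measure $\sigma$ is concentrated on $\{-1,0,1\}$. Thus $\rho(n)$ depends only on the parity of $n$, for $n\geq1$.

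Let $C$ be a class. Expanding the square shows that the averages of $f(X_v)$ over finite sets $A\subset C$ converge in $L^2$ as $|A|\to\infty$. Their limit $L_Cf$ does not depend on the sets chosen, and
\[
\|L_Cf\|_2^2=\rho(2),\qquad \|L_Ef-L_{E'}f\|_2^2=2(\rho(2)-\rho(1)).
\]
If $G_\mu\subset\gS^{(2)}$, then each symmetry fixes or exchanges $L_Ef$ and $L_{E'}f$. Otherwise some symmetry turns an even distance into an odd one, and $\rho(1)=\rho(2)$. Then $L_Ef=L_{E'}f$ is the limit of averages over arbitrary large finite subsets of $V$, so every symmetry fixes it.

Let $\Lambda$ be generated by all the $L_Cf$. Its events are invariant under $S_\infty$ and under translations by $E$. Hence $\Ex(f(X_v)\,|\,\Lambda)$ is the same for all $v\in C$, and averaging shows that it equals $L_Cf$. This gives (i) and (ii). The expectation in (iii) is $\rho(2)-\|L_Cf\|_2^2=0$.
\end{proof}

Call a finite set $F\subset V$ \emph{independent} if the variables $X_v$, $v\in F$, are conditionally independent given $\Lambda$. This notion is invariant under $G_\mu$. For $j\geq1$ put $u_j(f)=\Ex\prod_{v\in S}\tilde f_v$, where $S$ is any standard $j$-cube. Say that $x\in F$ is \emph{isolated by $j$ coordinates} if there is a set of $j$ coordinates on which no other point of $F$ agrees with $x$. By repeatedly choosing a non-constant coordinate and keeping the smaller part, we see that
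\begin{equation}\label{eq:halving}
\text{if $0<|F|<2^{j+1}$, then some point of $F$ is isolated by $j$ coordinates.}
\end{equation}

\begin{lemma}\label{lem:isolate}
Suppose that $u_j(f)=0$ for all $f$, and that $x\in F$ is isolated by $j$ coordinates. Then $X_x$ is conditionally independent of $(X_y)_{y\in F\setminus\{x\}}$ given $\Lambda$.
\end{lemma}

\begin{proof}
Applying an element of $W$, we may assume that $x=e_1+\dots+e_j$ and that each other $y\in F$ has $y_l=0$ for some $l\leq j$. We must prove the vanishing of $\theta=\Ex\, h\tilde f_x\prod_{y\neq x}g_y(X_y)$, where $h$ is $\Lambda$-measurable and $|h|,|g_y|\leq1$.

Take disjoint sets $I_1,\dots,I_j$ of $n$ fresh coordinates each. For $\mathbf i\in\prod_lI_l$, apply the permutation that exchanges $l$ with $i_l$ for every $l$. It fixes $h$, and if $y_l=0$ then the image of $y$ does not depend on $i_l$. Averaging over $\mathbf i$ gives
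\[
\theta=\Ex\,\Ex_{\mathbf i}\,\Phi(\mathbf i)\prod_{l=1}^jG_l(\mathbf i),\qquad \Phi(\mathbf i)=\tilde f_{e_{i_1}+\dots+e_{i_j}},
\]
where the random function $G_l$ is bounded by 1 and does not depend on $i_l$. Jensen's inequality and $j$ applications of Cauchy--Schwarz (Gowers's box-norm inequality) give
\[
\theta^{2^j}\leq \Ex_{\mathbf i^0,\mathbf i^1}\,\Ex\prod_{\epsilon\in\{0,1\}^j}\Phi(i_1^{\epsilon_1},\dots,i_j^{\epsilon_j}).
\]
When $i_l^0\neq i_l^1$ for all $l$, the product runs over a standard $j$-cube. So the right side is $u_j(f)+O(1/n)$, and $\theta=0$.
\end{proof}

The second half of the next proof is the usual description of the words of minimum weight in a Reed--Muller code \cite[Ch.\ 13]{MS}.

\begin{lemma}\label{lem:flat}
Let $k\geq2$ and $|F|=2^k$. If no point of $F$ is isolated by $k-1$ coordinates, then $F$ is an affine subspace.
\end{lemma}

\begin{proof}
Consider a non-empty section of $F$ obtained by prescribing $i\leq k-1$ coordinates. It has no point isolated by $k-1-i$ coordinates, so by \eqref{eq:halving} it has at least $2^{k-i}$ points. Now prescribe up to $k-1$ coordinates one at a time, skipping any that is constant on the current section. By this bound, each step halves the section exactly. So all these sections have even size. Equivalently, $\sum_{x\in F}P(x)=0$ for every polynomial $P:V\to\F$ of degree at most $k-1$.

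Let $\ell$ be an affine function that is not constant on $F$, and let $F'=\{x\in F:\ell(x)=1\}$. Every polynomial of degree at most $k-2$ sums to zero over $F'$. Hence no point of $F'$ is isolated by $k-2$ coordinates, and $|F'|\geq2^{k-1}$. The same applies to $\ell+1$, so $\ell$ is balanced on $F$. Thus all non-trivial Fourier coefficients of $1_F$ on the affine hull of $F$ vanish, and $F$ equals its hull.
\end{proof}

\begin{lemma}\label{lem:squares}
Let $G\supset W$ be a group of permutations, each of which maps every standard 2-cube to an affine plane. Then $G\subset\gA$ or $G\subset\gA^{(2)}$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $z\in V$ such that $\partial_z\delta$ is constant for every $\delta\in G$. This is an $S_\infty$-invariant subspace. If $Z\neq0$ then $Z\supset E$ by \eqref{eq:sub}, and every element of $G$ is affine. We assume from now on that $Z=0$.

Fix $\gamma\in G$ and a class $C$. By hypothesis $\partial_r\partial_{r'}\gamma=0$ for disjoint roots $r,r'$. So $\partial_r\gamma$ is invariant under translation by $r$ and by the roots disjoint from $r$, which together span $E\cap r^\perp$. On $C$ it therefore has the form $b_r+\langle x,r\rangle c_r$ with $b_r,c_r\in V$. If $\langle r,r'\rangle=1$ then $c_r=\partial_{r'}\partial_r\gamma=c_{r'}$ on $C$, so $c_r=c$ does not depend on $r$. As $\partial_rQ(x)=\langle x,r\rangle+1$, the map $x\mapsto\gamma(x)+Q(x)c$ is affine on $C$. Consequently
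\begin{equation}\label{eq:deriv}
\partial_a\gamma(x)+\langle x,a\rangle c\quad\text{is constant on $C$, for each }a\in E.
\end{equation}

We claim that $c=0$. Suppose not, and let $U$ be the span of the vectors $b=\partial_{r'}\gamma(x)$, with $r'$ a root and $x\in C$. Then $c\in U$, and $\gamma(C)$ lies in one coset of $U$. Given such a vector $b$, choose a root $r$ disjoint from $r'$, and a root $s$ disjoint from $r'$ with $\langle s,r\rangle=1$. Put $a=\partial_r\gamma(x)$. The standard 2-cubes with directions $r,r'$ through $x$ and through $x+s$ are mapped by $\gamma$ to planes with directions $a,b$ and $a+c,b$ respectively. Apply the hypothesis to $\delta\tau\gamma$, for all $\delta\in G$ and all translations $\tau$. It shows that $\partial_a\partial_b\delta=\partial_{a+c}\partial_b\delta=0$ on $V$, whence $\partial_b\partial_c\delta=0$. So $\partial_c\delta$ is constant on the cosets of $U$, for every $\delta\in G$.

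Taking $\delta=\gamma^{-1}$, we find $u\neq0$ with $\gamma(x+u)=\gamma(x)+c$ for all $x\in C$. Since $\langle\cdot,u\rangle$ is not constant on $C$, \eqref{eq:deriv} shows that $u\notin E$. Hence $V=\gamma(C)\cup(\gamma(C)+c)$, and so $U=V$. But then $c\in Z$, a contradiction.

Thus every $\gamma\in G$ is affine on each class. The sets $\gamma(E)$ and $\gamma(E')$ are complementary affine subspaces, so they are the two cosets of a hyperplane $E_1$. For every $\delta\in G$ the map $\delta\gamma$ is affine on each class, so $\delta$ is affine on the cosets of $E_1$ as well as on those of $E$. If $E_1\neq E$, then $E+E_1=V$ and therefore $E\cap E_1\subset Z$, which is impossible. So $E_1=E$ and $\gamma\in\gA^{(2)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:piecewise}]
Suppose first that $u_j(f)=0$ for all $j$ and $f$. By Lemma \ref{lem:isolate} and induction, every finite set is independent. Lemma \ref{lem:Lambda}(ii) then shows that $G_\mu$ contains $\gS^{(2)}$, and equals $\gS$ if it is larger.

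Otherwise let $k$ be minimal with $u_k(f)\neq0$ for some $f$. Then $k\geq2$ by Lemma \ref{lem:Lambda}(iii). By \eqref{eq:halving}, Lemma \ref{lem:isolate} and induction, every set of fewer than $2^k$ points is independent. So is every set of $2^k$ points that has a point isolated by $k-1$ coordinates. A standard $k$-cube is not independent, and hence neither is its image under any $\gamma\in G_\mu$. By Lemma \ref{lem:flat} this image is an affine subspace. Every standard 2-cube is an intersection of two standard $k$-cubes, so its image is an affine subspace too. Now apply Lemma \ref{lem:squares}.
\end{proof}

\section{Affine symmetries}\label{sec:affine}

\noindent In this section $\mu$ is cube-exchangeable and $H$ is the group of its linear symmetries. We assume that
\begin{equation}\label{eq:hyp}
H\text{ contains a transvection }T(v,\phi)\text{ with }|v|\geq3\text{ and }\phi\neq\lambda .
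\end{equation}
This holds in particular if $\mu$ is $\gO$-invariant. The group generated by $W$ and this transvection may preserve all distances modulo 4. We first show that the measure nevertheless sees only inner products modulo 2.

\begin{proposition}\label{prop:type}
For a frame $A$, the law of $X\circ A$ depends only on $\tp(A)$.
\end{proposition}

\begin{proof}
By translation invariance we may take $A$ linear. Put $h_i=Ae_i$. The type of $A$ carries the same information as the matrix $(\langle h_i,h_j\rangle)_{i,j}$. By Lemmas \ref{lem:trans}(ii) and \ref{lem:Witt}, the law depends only on this matrix and on the weights $|h_i|$ modulo 4. So it suffices to show that the law does not change when a root on fresh coordinates is added to one of the $h_i$, say to $h_1$.

Let $U$ be the span of $h_2,\dots,h_n$, and let $F,F':B^U\to[-1,1]$ be Borel. Let $E_I$ be the group of even vectors supported on a set $I$ of $2m+1$ fresh coordinates. For $a\in E_I$ put
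\[
\psi(a)=\Ex\,F\big((X_u)_{u\in U}\big)F'\big((X_{h_1+a+u})_{u\in U}\big).
\]
By the first paragraph, $\psi(a)=c+c'(-1)^{Q(a)}$, where $c,c'$ do not depend on $I$. On the other hand $\psi$ is a matrix coefficient of a unitary representation of $E_I$, formed with vectors of norm at most 1. So its Fourier coefficients have $\ell^1$-norm at most 1. The form $\beta$ is non-degenerate on $E_I$, so all $2^{2m}$ Fourier coefficients of $(-1)^Q$ have modulus $2^{-m}$. Hence $2^m|c'|\leq1+|c|$ for every $m$, and $c'=0$.
\end{proof}

By Lemma \ref{lem:frames} we obtain a law $\mu_\tau\in\cP(B^{V_n})$ for every type $\tau$ on $V_n$. Say that $\mu$ \emph{respects} $K$ if $\mu_\tau=\mu_{\tau'}$ whenever $\tau\sim_K\tau'$, for every $n$. This implies $K\subset G_\mu$.

\begin{proposition}\label{prop:affine}
The group $G_\mu\cap\gA$ is one of $\gO,\gSp,\gSp_E,\gA_E,\gA$. Moreover, $\mu$ respects each of these five groups under which it is invariant.
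\end{proposition}

\begin{proof}
Write $(\phi\wedge\psi)(x,y)=\phi(x)\psi(y)+\phi(y)\psi(x)$. An alternating form vanishes on $\ker\ell\times\ker\ell$ exactly when it equals $\ell\wedge\ell'$ for some $\ell'$. The five groups, like the five relations, are ordered by $\gO<\gSp_E<\gA_E<\gA$ and $\gO<\gSp<\gA$. The relations $\sim_{\gSp}$ and $\sim_{\gSp_E}$ together generate $\sim_{\gA}$ on $V_n$, because the forms $\ell\wedge\ell'$ span the alternating forms. So there is a largest group $K$ that $\mu$ respects. It suffices to prove that $H\subset K$.

We first show that every transvection $T=T(v,\phi)$ in $H$ lies in $K$. Put $\psi=\beta(v,\cdot)$, and note that $\psi\notin\{0,\lambda\}$. We have
\begin{equation}\label{eq:tpT}
\tp(T)=\big(\lambda+\lambda(v)\phi,\ \beta+\phi\wedge\psi\big),
\end{equation}
and $\mu_{\tp(A)}=\mu_{\tp(TA)}$ for every frame $A$. We choose $A$ by Lemma \ref{lem:frames}, so that $\ell,\ell',\ell'',\alpha$ below are arbitrary.
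\begin{itemize}
\item If $\phi=\psi$ and $v\in E$, then $T\in\gO$.
\item If $\phi=\psi$ and $v\notin E$, then $T\in\gSp$ and $\mu_{(\ell,\alpha)}=\mu_{(\ell+\ell',\alpha)}$. So $\mu$ respects $\gSp$.
\item If $\phi\in\{\lambda,\lambda+\psi\}$, then $v\in E$ because $\phi(v)=0$. Here $T\in\gSp_E$ and $\mu_{(\ell,\alpha)}=\mu_{(\ell,\alpha+\ell\wedge\ell')}$. So $\mu$ respects $\gSp_E$.
\item Otherwise $\lambda,\phi,\psi$ are linearly independent, and $\mu_{(\ell,\alpha)}=\mu_{(\ell+\lambda(v)\ell',\alpha+\ell'\wedge\ell'')}$. If $v\in E$, then $T\in\gA_E$ and $\mu$ respects $\gA_E$. If $v\notin E$, then $\mu$ respects $\gA$.
\end{itemize}
In every case $T\in K$.

Now let $h\in H$. For each non-zero $a\in E$ the transvection $ht_ah^{-1}=T(ha,\beta(a,h^{-1}\cdot))$ lies in $K$, and we apply \eqref{eq:tpT} to it. If $K\subset\gA_E$, then $ha\in E$, so $h$ preserves $\lambda$. If $K\subset\gSp$, then $\beta(ha,hx)=\beta(a,x)$ for all $x\in V$. As $E$ is a hyperplane and the forms are alternating, $h$ then preserves $\beta$. If $K=\gSp_E$, the same identity holds for $x\in E$, so $h$ preserves $\beta|_E$. Hence $h\in K$.
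\end{proof}

\section{The thirteen symmetry groups}\label{sec:class}

\noindent We begin with a cube-exchangeable $\mu$ such that $G_\mu\subset\gA^{(2)}$ and $G_\mu\not\subset\gA$. A symmetry preserving each class has two linear parts $A,A'\in\GL(E)$, one for $E$ and one for $E'$. It is affine exactly when $A=A'$. Let $L$ be the group of all these pairs $(A,A')$. It contains the diagonal copy of $S_\infty$ and some pair with $A\neq A'$. Conjugating by the translation by $e_1$ shows that $L$ is invariant under exchanging the two entries. Let $H$ be its projection to either factor. Then $N=\{A:(A,1)\in L\}$ is a normal subgroup of $H$.

\begin{lemma}\label{lem:split}
In this situation, $G_\mu$ contains every map that translates the two classes separately by vectors in $E$, and $N$ contains $S_\infty$.
\end{lemma}

\begin{proof}
Take a symmetry with linear parts $A\neq A'$, and a root $r$ with $Ar\neq A'r$. It conjugates translation by $r$ to the map that translates $E$ by $Ar$ and $E'$ by $A'r$. So the vectors by which $G_\mu$ can translate one class, while fixing the other pointwise, form a non-zero $S_\infty$-invariant subspace. The first claim follows from \eqref{eq:sub}. In particular $N$ is closed in $\GL(E)$.

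We shall use the following computation. Let $T=T(v,\phi)$ be a transvection of $E$ and $s$ a root. Then $Tt_s$ has order at most 2, order 4 or order 3, according as none, one or both of $\langle s,v\rangle$ and $\phi(s)$ equal 1.

Suppose that $N\neq1$. Choose $g\in N$ and a root $r$ with $v=gr\neq r$. There is a root $s$ with $\langle s,r\rangle=1$ and $\langle s,v\rangle=0$. Indeed, otherwise $v_i\neq v_j$ for all $i\in r$ and $j\notin r$, which forces $v=r$. The element $t_rt_s$ has order 3, and it is congruent modulo $N$ to $gt_rg^{-1}t_s$, whose order divides 4. So the 3-cycle $t_rt_s$ lies in $N$. By normality $N$ contains all even permutations in $S_\infty$, and by closedness it contains $S_\infty$.

It remains to exclude $N=1$. In that case the two entries of any element of $L$ have the same order. With $A,A',r$ as in the first paragraph, write $At_rA^{-1}=T(v,\phi)$ and $A't_rA'^{-1}=T(v',\phi')$, so that $v\neq v'$. By the computation above, for every root $s$ the pairs $(\langle s,v\rangle,\phi(s))$ and $(\langle s,v'\rangle,\phi'(s))$ contain equally many ones. Hence $v^*+\phi$ and $v'^*+\phi'$ are the same functional $\psi$ on $E$, and $\langle s,v+v'\rangle=0$ for every root $s$ with $\psi(s)=0$. Extend $\psi$ to $V$. The non-constant sequence $v+v'$ is constant on each level set of the sequence $\psi$, so $\psi=(v+v')^*$ on $E$. Therefore $\phi=v'^*$ and $\phi'=v^*$ on $E$.

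For $g$ in the group generated by the maps $T(a,b^*)$, with $a,b\in E$ orthogonal, let $g^\vee$ be the inverse transpose of $g$. Thus $T(a,b^*)^\vee=T(b,a^*)$. The elements $g$ with $(g|_E,g^\vee|_E)\in L$ form a subgroup containing $S_\infty$, $T(v,v'^*)$ and $T(v',v^*)$. Since $v\neq v'$, Lemma \ref{lem:trans}(i) applies to one of these two transvections. So the subgroup contains all the $T(a,b^*)$. For odd $m$ the inner product is non-degenerate on $E_m=E\cap V_m$, and the maps with $a,b\in E_m$ induce a generating set of $\GL(E_m)$.

Let $F,F':B^{V_n}\to[-1,1]$ be Borel. For linear maps $a,b:V_n\to E$ put
\[
\Psi(a,b)=\Ex\,F\big((X_{ax})_{x\in V_n}\big)F'\big((X_{e_1+bx})_{x\in V_n}\big),\qquad M(a,b)=(\langle ae_i,be_j\rangle)_{i,j}.
\]
Under the action $(a,b)\mapsto(ga,g^\vee b)$ of $\GL(E_m)$, the orbit of a pair of injective maps into $E_m$ is determined by $M(a,b)$. Hence $\Psi(a,b)=\Psi_0(M(a,b))$ for injective $a,b$, where $\Psi_0$ is a function on $n\times n$ matrices.

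Now choose $a,b:V_n\to E_m$ independently and uniformly, and let $m\to\infty$ through odd values. Both are injective with probability tending to 1. If $\chi$ is a non-trivial character of the additive group of matrices, then $\chi(M(a,b))$ is the sign of a bilinear form in $(a,b)$ of rank at least $m-1$. By Cauchy--Schwarz, its correlation with any product of a function of $a$ and a function of $b$, both bounded by 1, is at most $2^{-(m-1)/2}$. It follows that $M(a,b)$ is asymptotically uniform, and that $\Ex_{a,b}\Psi(a,b)\chi(M(a,b))\to0$. So $\Psi_0$ is constant. This says that $\mu$ is invariant under $\GL(E)$ acting on $E$ alone, contradicting $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\mu$ be cube-exchangeable and $G=G_\mu$. By Proposition \ref{prop:piecewise}, three cases need to be considered.

\smallskip
\emph{Case 1: $G\subset\gA$, and $G$ has a stretching element.} Some linear symmetry $h$ sends a root, say $e_1+e_2$, to a vector $v$ with $|v|\geq3$. For $j\geq3$ we have $h(e_1+e_j)+h(e_2+e_j)=v$. If both summands have weight at most 2 then they are disjoint subsets of $v$, which can happen for only finitely many $j$. So infinitely many roots $r$ have $|hr|\geq3$, and at most one of them has $r^*\circ h^{-1}=\lambda$. Thus some $ht_rh^{-1}$ satisfies \eqref{eq:hyp}, and $G$ is tame by Proposition \ref{prop:affine}.

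\smallskip
\emph{Case 2: $G\subset\gA^{(2)}$, $G\not\subset\gA$, and $G$ has a stretching element.} In the notation of Lemma \ref{lem:split}, some $A\in H$ sends a root $r$ to a vector $v$ with $|v|\geq4$. Then $At_rA^{-1}=T(v,\phi)$ lies in $N$. After conjugating by a transposition if necessary, $\phi$ is not the first coordinate functional of $E$, that is, $\phi\circ\iota\neq\lambda$.

Consider the field $Y_x=(X_{\iota x},(X_y)_{y\in E'})$, $x\in V$. It is cube-exchangeable by Lemma \ref{lem:split}. Its group of linear symmetries is $\iota^{-1}N\iota$, which satisfies \eqref{eq:hyp}. This group contains $\iota^{-1}t_{e_1+e_2}\iota$, which does not preserve $\lambda$. By Proposition \ref{prop:affine}, $N$ is therefore $\GL(E)$ or the group preserving $\beta|_E$. In the second case, for $h\in H$ the transvections $ht_ah^{-1}$ preserve $\beta|_E$, and as in that proposition so does $h$. In both cases $H=N$ and $L=N\times N$. Hence $G$ is $\gA^{(2)}$ or $\gSp^{(2)}$.

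\smallskip
\emph{Case 3: $G$ has no stretching element.} The $G$-orbit of a pair at distance 2 consists of all pairs at distance 2, or of all pairs at distance 1 or 2. We use the fact that every automorphism of the distance-2 graph on $E$ is a permutation of the coordinates followed by a translation. To see this, note that an automorphism fixing $0$ permutes the roots. It permutes their infinite maximal cliques, which are the sets of roots through one coordinate, and so it acts on the roots as a permutation of the coordinates. Finally, a point of $E$ is determined by its distances to $0$ and to the roots.

If the orbit includes distance 1, then $\iota G\iota^{-1}$ consists of such automorphisms. It contains the translations, all coordinate permutations fixing the first coordinate (by closedness), and one that moves it. So $G=\gI^+$. Otherwise $G\subset\gI^{(2)}\subset\gA^{(2)}$. If $G\not\subset\gA$, then $G=\gI^{(2)}$ by Lemma \ref{lem:split} and closedness. If $G\subset\gA$, then $\gI\subset G\subset\gI_E$. Each element of $\gI_E$ is an isometry composed with a map $T(b,\lambda)$, $b\in E$. By \eqref{eq:sub}, the subspace $\{b:T(b,\lambda)\in G\}$ is $0$ or $E$, so $G$ is $\gI$ or $\gI_E$.

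\smallskip
It remains to realize the thirteen groups. A constant field gives $\gS$, and Example \ref{ex:Gauss} gives $\gI^{(2)}$ and $\gI^+$. The five fields of Example \ref{ex:poly} give $\gS^{(2)}$, $\gA$, $\gSp$, $\gA^{(2)}$ and $\gSp^{(2)}$. Indeed, in the last four the sum of the values at four distinct points is deterministic exactly when the points form a plane (inside one class, for the last two). In the fields involving $Q$, this sum is the value of $\beta$ on the directions of the plane. Pairing two independent fields intersects their symmetry groups, and the remaining five groups are
\begin{gather*}
\gO=\gSp\cap\gS^{(2)},\qquad \gSp_E=\gA\cap\gSp^{(2)},\qquad \gA_E=\gA\cap\gS^{(2)},\\
\gI_E=\gA\cap\gI^{(2)},\qquad \gI=\gI^+\cap\gI^{(2)}.\qedhere
\end{gather*}
\end{proof}

\section{Proof of the main result}\label{sec:main}

\noindent The form \eqref{eq:cube} is preserved by permutations of the coordinates and by the substitutions $v_i\mapsto1-v_i$ and $v_i\mapsto v_i+v_j-2v_iv_j$. By density, composition with any $g\in\gA$ is an automorphism of $\cu^\omega(\cH)$. The type of $\q\circ g$ is the pullback of that of $\q$. Hence $\Theta_K$ and $\zeta_{K,m}$ are $K$-invariant. For $K\in\{\gSp,\gA,\gS\}$,
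\begin{equation}\label{eq:restrict}
\zeta_{K,m}\text{ is unchanged by pullback along $\iota$ or along $e_1+\iota$.}
\end{equation}
This is trivial for $\gS$. In the other two cases it follows from Proposition \ref{prop:affine}, since $\iota$ preserves $\beta$. In particular $\zeta_{K^{(2)},m}$ is $K^{(2)}$-invariant.

Put $\xi=(\xi_1,\xi_2)$, and let $\Pi$ be the law of $\xi\circ\q$ for a Haar-random cube $\q$. This is the uniform law on pairs $P=(P_1,P_2)$ of polynomials $V\to\F$ with $\deg P_d\leq d$. We define $\tp(P)$ as for cubes. We shall apply Theorem \ref{thm:CGS} to a field that has $P$ as a component, and the next lemma puts this component into standard position.

\begin{lemma}\label{lem:straight}
Let $M:\cH\to\cP(\F^2\times B)$ be Borel, and suppose that the first marginal of $\zeta_{\gA,M}$ is $\Pi$. Then $\zeta_{\gA,M}=\zeta_{\gA,M'}$, where $M'(x)=\delta_{\xi(x)}\otimes m(x)$ for some Borel map $m:\cH\to\cP(B)$.
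\end{lemma}

\begin{proof}
Let $d\in\{1,2\}$. Given the cube $\q$, the values $P_d(v)$, $v\in V_{d+1}$, are independent and sum to zero, so each is deterministic. Hence $M(x)=\delta_{\pi(x)}\otimes m_0(x)$ almost everywhere, for Borel maps $\pi=(\pi_1,\pi_2)$ and $m_0$. Moreover $\sum_{v\in V_{d+1}}\pi_d(\q(v))=0$ for almost every $\q$.

Partition $\{1,\dots,d+1\}$ into non-empty sets $S_1,\dots,S_s$, and let $h_j\in\cH_{(|S_j|)}$. Sum the last identity over the $2^s$ cubes $\q+\sum_{j\in J}h_jv^{S_j}$, each of which is Haar-distributed. The contributions of all vertices other than $(1,\dots,1)$ cancel, and we obtain
\begin{equation}\label{eq:poly}
\partial_{h_1}\cdots\partial_{h_s}\pi_d=0\quad\text{almost everywhere.}
\end{equation}

In particular all $d$-fold derivatives of $p=\partial_h\pi_d$ vanish, for any $h\in\cH$. So for almost every $x$ with $p(x)=1$, a random $d$-dimensional parallelepiped at $x$ almost surely has another vertex where $p=1$. Thus $\{p=1\}$ is null or has measure at least $2^{-d}$. Its measure tends to $0$ as $h\to0$. Hence, after a change on a null set, $\pi_d$ is constant on the cosets of an open subgroup, and \eqref{eq:poly} holds everywhere.

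So $\pi_d$ depends continuously on finitely many coordinates $x_i$, of degrees $d_i$. By Newton's expansion and \eqref{eq:poly}, it is the reduction modulo 2 of a sum $\tilde\pi_d:\cH\to\Z$ of terms $\prod_i\binom{x_i}{n_i}$ with $\sum_in_id_i\leq d$. Let $\cu_d$ be the group of maps $\sum_Sa_Sv^S:V\to\Z$ with $a_S\in2^{\max(|S|-d,0)}\Z$, so that $\cu^\omega(\cH)=\prod_d\cu_d^{\N}$. We claim that $\tilde\pi_d\circ\q\in\cu_d$ for every cube $\q$. Only the non-linear terms need checking. If $y,y'\in\cu_1$ and $y=\sum a_Sv^S$, then $yy'\in\cu_2$ because $v^Sv^{S'}=v^{S\cup S'}$, and also
\[
\binom y2=\sum_S\binom{a_S}2v^S+\sum_{\{S,S'\}:\,S\neq S'}a_Sa_{S'}v^{S\cup S'}\in\cu_2 .
\]

By \eqref{eq:poly}, $\partial_h\pi_d$ is constant for $h\in\cH_{(d)}$, and $\pi_1$ is $\cH_{(2)}$-invariant. There is $g_d\in\cH_{(d)}$ with $\partial_{g_d}\pi_d=1$. For $d=1$ this holds because $\pi_1$ is not constant. If it failed for $d=2$, then $\pi_2$ would be a function of finitely many, say $N$, coordinates of degree 1 reduced modulo 2. Then $P_2|_{V_n}$ would take at most $2^{N(n+1)}$ values, which for large $n$ is less than the number of quadratic polynomials.

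For $y,y_1,y_2\in\Z$ and $x\in\cH$ define
\[
\Psi_d(y,x)=x+(y-\tilde\pi_d(x))\,g_d,\qquad \Psi(y_1,y_2,x)=\Psi_2(y_2,\Psi_1(y_1,x)).
\]
Then $\pi(\Psi(y_1,y_2,x))=(y_1,y_2)\bmod2$. Let $\q_d\in\cu_d$ and $\q\in\cu^\omega(\cH)$ be independent and Haar-distributed. Then $\q_d-\tilde\pi_d\circ\q$ is an element of $\cu_d$ independent of $\q$, and its product with $g_d$ is a cube. So $v\mapsto\Psi_d(\q_d(v),\q(v))$ is a Haar-random cube. Identify $\Z\times\Z\times\cH$ with $\cH$ by inserting $y_d$ as the first coordinate of degree $d$. Then composition with $\Psi$ preserves the Haar measure on cubes, and $\pi\circ\Psi=\xi$. We take $m=m_0\circ\Psi$.
\end{proof}

\begin{proposition}\label{prop:rep}
If $G$ is tame, then every extreme point $\mu$ of $\Inv^G(B^V)$ has the form $\zeta_{G,m}$.
\end{proposition}

\begin{proof}
First let $G=K$ be one of the five affine groups. Define a field $(P,X)$ on $V_n$ by choosing $P$ uniformly, and then choosing $X$ with the law $\mu_{\tp(P)}$ from Section \ref{sec:affine}. These laws are compatible with all injective affine maps $V_k\to V_n$. So they are the marginals of an $\gA$-invariant measure $\tilde\mu$ on $(\F^2\times B)^V$. By Theorem \ref{thm:CGS}, $\tilde\mu=\int\nu\ud\kappa(\nu)$, where almost every $\nu$ has the form $\zeta_{\gA,M}$. The same theorem shows that the first marginal $\Pi$ of $\tilde\mu$ is extreme. Hence almost every $\nu$ has first marginal $\Pi$, and Lemma \ref{lem:straight} provides a map $m$ for it.

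Let $\mathcal E_n$ be the event that $\tp(P|_{V_n})\sim_K(\lambda,\beta)|_{V_n}$. It has the same positive probability under $\tilde\mu$ and under almost every $\nu$. Conditioning the restriction to $V_n$ of a Haar-random cube on this event gives the marginal of $\Theta_K$, since both measures are uniform on the same coset. So under $\nu$, the law of $X|_{V_n}$ given $\mathcal E_n$ is the marginal of $\nu^K:=\zeta_{K,m}$. In particular $\nu\mapsto\nu^K$ is measurable. Under $\tilde\mu$ this conditional law is the marginal of $\mu$, because $\mu$ respects $K$ by Proposition \ref{prop:affine}. Therefore $\mu=\int\nu^K\ud\kappa(\nu)$. As $\mu$ is extreme, $\mu=\nu^K$ for almost every $\nu$.

The case $G=\gS$ is de Finetti's theorem. Finally let $G=K^{(2)}$. The parametrizations $\iota$ and $e_1+\iota$ identify the subgroup preserving each class with $K\times K$. This subgroup has index 2, so $\mu$ is the average of a $(K\times K)$-ergodic measure $\nu$ and its translate by $e_1$. Under $\nu$, the conditional law of $X|_E$ given $X|_{E'}$ is a function of $X|_{E'}$ invariant under the second factor, so it is almost surely constant. Thus $\nu$ is a product of two $K$-ergodic measures. The cases already treated, together with \eqref{eq:restrict}, give $\mu=\zeta_{K^{(2)},m}$.
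\end{proof}

For the converse we use an ergodicity criterion, which takes the place of the independence property in \cite{CGS}. Fix $n$, and disjoint sets $I_1,I_2,\dots$ of $n+2$ coordinates each. Let $z_j$ be a non-zero vector on the last two coordinates of $I_j$, with $|z_j|\equiv j\pmod2$. Choose $w_j\in W$ that copies $V_n$ to the first $n$ coordinates of $I_j$ and then adds $z_j$. For a bounded real Borel function $f$ on $B^{V_n}$ put
\[
f_j=f\big((X_{w_jv})_{v\in V_n}\big),\qquad \Delta_\mu(f)=\tfrac12\big(\Cov(f_1,f_2)+\Cov(f_1,f_3)\big).
\]

\begin{lemma}\label{lem:erg}
Let $G$ be tame and $\mu\in\Inv^G(B^V)$.
\begin{enumerate}
\item If $\Delta_\mu(f)=0$ for all $n$ and $f$, then $\mu$ is extreme. If $B$ is compact metric, it suffices to consider continuous $f$.
\item If $\mu=\zeta_{G,m}$, then $\Delta_\mu(f)=0$ for all $n$ and $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\neq j$ the faces $w_iV_n$ and $w_jV_n$ span a frame whose directions are $2n$ standard basis vectors and $z_i+z_j$. Its type depends only on the parity of $i+j$. By Proposition \ref{prop:type} so does $\Cov(f_i,f_j)$. Hence the averages $\bar f_J=\frac1J\sum_{j\leq J}f_j$ satisfy $\Var(\bar f_J)\to\Delta_\mu(f)$.

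(i) For a bounded $W$-invariant function $h$ we have $\Ex\,hf(X|_{V_n})=\Ex\,h\bar f_J\to\Ex h\,\Ex f(X|_{V_n})$. The functions $f(X|_{V_n})$ are dense in $L^1(\mu)$, so $h$ is constant.

(ii) We must show that $\bar f_J$ converges in $L^2$ to a constant. This is clear for $\gS$. Let $G$ be one of the five affine groups. Under $\Theta_G$ the coefficients $a_S$ in \eqref{eq:cube} are independent, except for $G=\gSp_E$. In that case they are sampled independently subject to $\xi_1(a_{\{i\}})=1$ and $\xi_2(a_{\{i,k\}})=1+b_i+b_k$, where the $b_i$ are independent uniform bits. The restriction of $\q$ to $w_jV_n$ involves only the $a_S$ with $S\subset I_j$. So in all cases these restrictions are independent given $\q(0)$.

Take a coordinate $i\in z_j$ and $h\in\cH$. Adding the cube $(1-v_i)h$ shifts $\q(0)$ by $h$ and leaves the restriction to $w_jV_n$ unchanged. This operation preserves $\Theta_G$ if $\xi_1(h)=0$, and for every $h$ if $G\in\{\gSp,\gA\}$. So for these two groups the restrictions are independent. Then the $f_j$ are independent and identically distributed, and we are done.

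For the other three groups, the $f_j$ are independent given the bit $s=\xi_1(\q(0))$. Here $\xi_1(\q(w_j0))=s+j$, so by $W$-invariance $\Ex(f_j\,|\,s)=\varphi(s+j)$ for a function $\varphi$ on $\F$ not depending on $j$. Thus $\bar f_J\to\frac12(\varphi(0)+\varphi(1))$. The same argument applies to $G=K^{(2)}$, by the independence just proved for $K$, with $s$ the bit that selects one of the two terms in Definition \ref{def:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pairing independent fields shows, by Theorem \ref{thm:class}, that the family of thirteen groups is closed under intersection. So it has a smallest member $G$ containing $\Gamma$, and $G$ is tame because it has a stretching element. If $\mu$ is $\Gamma$-invariant, then $G_\mu$ belongs to the family and contains $\Gamma$, so it contains $G$. Hence $\Inv^\Gamma(B^V)=\Inv^G(B^V)$. By Proposition \ref{prop:rep} and Lemma \ref{lem:erg}, the extreme points are exactly the measures $\zeta_{G,m}$. The ergodic decomposition completes the proof.
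\end{proof}

\noindent Corollary \ref{cor:one} follows by applying the theorem first to $\Gamma=G_\mu$, which shows that $\mu$ is $\gO$-invariant, and then to $\Gamma=\gO$.

\section{On the geometry of the sets of invariant measures}\label{sec:geom}

\noindent For compact metric $B$ the set $\Inv^\Gamma(B^V)$ is always a Choquet simplex, so only the closedness of its set of extreme points is in question.

\begin{proof}[Proof of Theorem \ref{thm:Bauer}]
Suppose that $\Gamma$ contains a stretching permutation. By Theorem \ref{thm:main} and Lemma \ref{lem:erg}, a measure $\mu\in\Inv^\Gamma(B^V)$ is extreme if and only if $\Delta_\mu(f)=0$ for every $n$ and every continuous $f$ on $B^{V_n}$. Each of these conditions is vaguely closed.

Suppose that it does not. We argue as in \cite{GW} and \cite[\S 4]{Aus}. As in Case 3 of the proof of Theorem \ref{thm:class}, $\Gamma$ preserves one of the two graphs of Example \ref{ex:Gauss}. Let $\mu_t$ be the law of the signs of the corresponding Gaussian field, with $\pm1$ identified with two points of $B$. This measure is $\Gamma$-invariant. The covariances tend to 0 along translations of growing weight, so $\mu_t$ is ergodic, and hence extreme. As $t\to1$, the measures $\mu_t$ converge to the law of a field that is constant on each of the one or two components of the graph, with independent uniform signs. Under this limit, the invariant event that all signs are positive has probability $1/2$ or $1/4$. So the limit is not extreme.
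\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} S. Aaronson, D. Grier, L. Schaeffer, \emph{The classification of reversible bit operations}, arXiv:1504.05155.

\bibitem{Ack} N. Ackerman, \emph{Representations of $\mathrm{Aut}(M)$-invariant measures}, arXiv:1509.06170.

\bibitem{Ald} D. J. Aldous, \emph{Exchangeability and related topics}, in: \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII--1983, Lecture Notes in Math. 1117, Springer, 1985, 1--198.

\bibitem{Aus} T. Austin, \emph{On the geometry of a class of invariant measures and a problem of Aldous}, arXiv:0808.2268.

\bibitem{BKS} B. Bodor, K. Kalina, C. Szab\'o, \emph{Permutation groups containing infinite linear groups and reducts of infinite dimensional linear spaces over the two element field}, arXiv:1506.00220.

\bibitem{BJM} S. Braunfeld, C. Jahel, P. Marimon, \emph{When invariance implies exchangeability (and applications to invariant Keisler measures)}, arXiv:2408.08370.

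\bibitem{CGS} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, \emph{On $\mathbb{F}_2^\omega$-affine-exchangeable probability measures}, Studia Math. 279 (2024), 1--69. Results are numbered as in arXiv:2203.08915.

\bibitem{CS} P. Candela, B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. 287 (2023).

\bibitem{CT} H. Crane, H. Towsner, \emph{Relatively exchangeable structures}, arXiv:1509.06733.

\bibitem{ET} D. M. Evans, T. Tsankov, \emph{Free actions of free groups on countable structures and property (T)}, Fund. Math. 232 (2016), 49--63.

\bibitem{GW} E. Glasner, B. Weiss, \emph{Kazhdan's property T and the geometry of the collection of invariant measures}, Geom. Funct. Anal. 7 (1997), 917--935.

\bibitem{Iba} T. Ibarluc\'ia, \emph{Relative Property (T), simplices of invariant measures, and existentially closed models}, arXiv:2608.07649.

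\bibitem{JT} C. Jahel, T. Tsankov, \emph{Invariant measures on products and on the space of linear orders}, arXiv:2007.00281.

\bibitem{MS} F. J. MacWilliams, N. J. A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem{McL} J. McLaughlin, \emph{Some subgroups of $SL_n(\mathbf{F}_2)$}, Illinois J. Math. 13 (1969), 108--115.

\end{thebibliography}

\end{document}
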